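\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\quotient}{/\hspace{-1.2mm}/}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SL}{\mathtt{SL}}
\newcommand{\Sym}{\mathtt{Sym}}
\newcommand{\Cur}{\mathtt{Cur}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{GIT Compactifications of $\mathcal{M}_{0,n}$ from Curves in Flag Varieties}
\author{Claude}
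\date{Autonomous unpublished manuscript}

\begin{abstract}
We study GIT quotients parametrizing $n$-pointed principal rational curves in a flag variety $X$. For $X=\PP^2$ these are the conic quotients of Giansiracusa and Simpson, and for $X=\PP^d$ they are the Veronese quotients. We determine all $X$ for which $\M_{0,n}$ maps to every such quotient. These include all products of projective spaces, and the morphisms factor through explicit Hassett spaces. For arbitrary $X$ the morphism exists after a toroidal modification of $\M_{0,n}$, and arbitrarily fine modifications are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Kapranov \cite{Kap} showed that $\M_{0,n}$ maps to each GIT quotient $(\PP^1)^n\quotient\SL_2$. Giansiracusa and Simpson \cite{GS}, building on \cite{Sim}, proved the same for the space $\mathtt{Con}(n)$ of pointed plane conics and factored their morphisms through Hassett's spaces \cite{Has}. Their theorem was extended to rational normal curves in $\PP^d$ by Giansiracusa \cite{Gia} when only the points carry weight, and by Giansiracusa, Jensen and Moon \cite{GJM} in general. The resulting spaces are called Veronese quotients \cite{GJMS}. A rational normal curve is the closed orbit of a principal $\SL_2$, and every flag variety contains such a curve. We determine the flag varieties for which the theorem of \cite{GS} remains true, and we find what replaces it for all the others.

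We work over $\mathbb{C}$, with $n\ge3$. Let $G$ be a simply connected semisimple group and $X=G/P$ a flag variety on which no simple factor acts trivially. Let $\mathcal{A}$ be the set of nodes of the Dynkin diagram outside the Levi subgroup of $P$. Then $X\subset\prod_{a\in\mathcal{A}}\PP(V_a)$, where $V_a$ has highest weight the fundamental weight $\omega_a$. Fix a principal homomorphism $\SL_2\to G$ compatible with the maximal torus and the Borel subgroup $B$. For each dominant weight $\lambda$ there is an $\SL_2$-equivariant map $\iota_\lambda:\CC^2\to V_\lambda$, homogeneous of degree $\langle\lambda,2\rho^\vee\rangle$, sending $(1,0)$ to a highest weight vector. Write $\iota_a=\iota_{\omega_a}$, and let $d=(d_a)$ be the vector of degrees of these maps. They parametrize the \emph{principal curve} $\iota:\PP^1\to X$ (cf.\ \cite{ST}). We record this curve by its multigraded Chow forms (cf.\ \cite{OT})
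\[R_{ab}\in\Sym^{d_b}V_a\otimes\Sym^{d_a}V_b,\qquad R_{ab}(s,s')=\Res(s\circ\iota_a,\,s'\circ\iota_b)\quad(s\in V_a^*,\ s'\in V_b^*).\]

\begin{definition}
Let $\Cur_X(n)\subset\prod_{a,b}\PP(\Sym^{d_b}V_a\otimes\Sym^{d_a}V_b)\times X^n$ be the closure of the set of $G$-translates of the principal curve with $n$ marked points. A \emph{linearization} $L=(\gamma,\vec c)$ consists of a symmetric matrix $(\gamma_{ab})$ and vectors $c_i=(c_{ia})_a$, $1\le i\le n$, with nonnegative rational entries. It gives weight $\gamma_{ab}$ to $R_{ab}$ and weight $c_{ia}$ to the image of the $i^{\text{th}}$ point in $\PP(V_a)$. We write $Q_L=\Cur_X(n)\quotient_LG$, first projecting away the factors of weight zero. We call $L$ \emph{effective} if $Q_L\ne\varnothing$, and \emph{interior} if it lies in the interior of the cone of effective linearizations.
\end{definition}

Thus $\Cur_{\PP^2}(n)=\mathtt{Con}(n)$, and $\Cur_{\PP^d}(n)$ is the space $U_{d,n}$ of \cite{GJM}. For $X=\SL_{d+1}/B$ we obtain rational normal curves with $n$ osculating flags.

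\begin{theorem}\label{thm:stability}
For any $X$ and any effective $L$, the principal curve with any $n$ distinct marked points is semistable, so there is a dominant morphism $\phi_L:\mathcal{M}_{0,n}\to Q_L$. If $L$ is interior, then these pointed curves are stable and $\phi_L$ is injective and birational.
\end{theorem}

To state the main result, let $\mathcal{K}=\prod_a\{0,\ldots,d_a\}$ and $\gamma(k,l)=\sum_{a,b}\gamma_{ab}k_al_b$, and put
\[t_a=\frac{\sum_ic_{ia}+2\sum_b\gamma_{ab}d_b}{d_a+1},\qquad E(k)=\sum_at_a\binom{k_a+1}{2}-\gamma(k,k).\]
As in \cite{GS}, Hassett's space $\M_{0,\vec w}$ means $(\PP^1)^n\quotient_{\vec w}\,\SL_2$ when $\sum w_i=2$.

\begin{theorem}\label{thm:contraction}
Let $X=\prod_a\PP^{d_a}$ and $G=\prod_a\SL_{d_a+1}$. Then $L$ is effective if and only if $c_i\cdot k\le E(k)$ for all $i$ and all $k\in\mathcal{K}$. For every effective $L$, the map $\phi_L$ extends to a morphism
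\[\M_{0,n}\to\Cur_X(n)\quotient_LG.\]
If the vectors $c_i$ are nonzero, this morphism factors through $\M_{0,\vec w}$, where $w_i$ is the least number such that $c_i\cdot k\le w_iE(k)$ for all $k\in\mathcal{K}$.
\end{theorem}

\begin{remark}
For $X=\PP^d$, normalize so that $(d-1)\gamma+\sum c_i=d+1$. Then $E(k)=k+(1-\gamma)\binom k2$, so $\vec w=\vec c$ when $\gamma\le1$, and we recover the morphisms of \cite{GS,Gia,GJM}. With several factors the weights $\gamma_{ab}$ couple them. Already $X=\PP^1\times\PP^1$ gives a semiample divisor on $\M_{0,6}$ outside the cone spanned by those of all Veronese quotients (Proposition \ref{prop:new}). Birationality can fail when $L$ is not interior: for conics with $n=4$ and $\gamma=0$ the quotient is a point.
\end{remark}

The next theorem shows that little room is left for further generalization.

\begin{theorem}\label{thm:classification}
The following conditions on $X=G/P$ are equivalent:
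\begin{enumerate}
\item $\phi_L$ extends to $\M_{0,n}$ for every $n$ and every effective $L$;
\item $\phi_L$ extends to $\M_{0,n}$ for every $n$ and every interior $L$;
\item each simple factor of $G$ contains exactly one node $a\in\mathcal{A}$, and either this factor is $\SL(V_a)$ or $V_a$ is self-dual.
\end{enumerate}
When they hold and the $c_i$ are nonzero, the morphism factors through the Hassett space given by Theorem \ref{thm:contraction} after each self-dual factor is replaced by $\PP^1$ as in \S\ref{sec:selfdual}.
\end{theorem}

For example, quadrics and Lagrangian Grassmannians satisfy (3), whereas $\mathtt{Gr}(2,5)$ and $\SL_3/B$ do not. In particular, the theorem of \cite{GS} fails for conics once the tangent lines at the marked points are given weight. The failure is always of a combinatorial nature. By a \emph{toroidal modification} of $\M_{0,n}$ we mean one defined by a finite rational subdivision of the cone complex of its boundary \cite{KKMS}.

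\begin{theorem}\label{thm:toroidal}
For effective $L$, let $\M_L$ be the normalization of the closure of the graph of $\phi_L$ in $\M_{0,n}\times Q_L$.
\begin{enumerate}
\item For every $X$ and $L$, the morphism $\M_L\to\M_{0,n}$ is a toroidal modification.
\item Every toroidal modification of $\M_{0,n}$ is dominated by some $\M_L$. One can take $X$ to be a product of copies of $\PP^1$ and $\SL_3/B$, and arrange that $\M_L$ is the normalization of $Q_L$.
\end{enumerate}
\end{theorem}

The method is to compute the order of vanishing of the invariants along a one-parameter degeneration. This order turns out to depend only on the metric dual tree of the degeneration, and $\phi_L$ extends exactly when it is linear in the edge lengths. Section 2 sets up the computation, and Section 3 proves Theorem \ref{thm:contraction}. Section 4 proves Theorems \ref{thm:stability} and \ref{thm:toroidal}(1), and Section 5 proves the remaining statements. The last section contains examples.

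\section{A numerical criterion for extension}

This section reduces the extension problem to an optimization problem. The use of valuations to detect semistable reduction, and of intersection numbers to evaluate Chow forms, follows \cite{Bur,Zha}.

\subsection{Arcs and invariants}
Let $K=\bigcup_N\CC((\tau^{1/N}))$, with valuation $v(\tau)=1$ and valuation ring $\mathfrak{o}$. For a vector or matrix over $K$, let $v$ denote the least valuation of an entry. We represent points of $\PP^1(K)$ by vectors of valuation $0$. For distinct points $z=(z_1,\ldots,z_n)$ and $g\in G(K)$, put
\[F_L(g,z)=\sum_{a,b}\gamma_{ab}\,v(gR_{ab})+\sum_{i,a}c_{ia}\,v(g\iota_a(z_i)),\qquad h_L(z)=\sup_{g\in G(K)}F_L(g,z).\]
Both are homogeneous in $L$. When discussing invariants we scale $L$ to be integral and set
\[\Xi(z)=\bigotimes_{a,b}R_{ab}^{\otimes\gamma_{ab}}\otimes\bigotimes_{i,a}\iota_a(z_i)^{\otimes c_{ia}},\]
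so that $F_L(g,z)=v(g\Xi(z))$.

\begin{lemma}\label{lem:KN}
We have $h_L(z)=\inf_fv(f(\Xi(z)))/\deg f$, where $f$ runs over the homogeneous $G$-invariant complex polynomials of positive degree.
\end{lemma}

\begin{proof}
Invariance gives $v(f(\Xi))\ge v(g\Xi)\deg f$ for all $f$ and $g$. If $\Xi$ is semistable over $K$, then by semistable reduction \cite{Ses,Bur} there is a $g$ such that $[g\Xi]$ specializes to a semistable point. Equality then holds for some $f$. If $\Xi$ is unstable, a one-parameter subgroup over $K$ drives it to $0$, and both sides are infinite.
\end{proof}

In particular, for constant $z$ we have $h_L(z)=0$ if $z$ is semistable and $h_L(z)=\infty$ otherwise.

An \emph{arc} is a point of $\mathcal{M}_{0,n}(K)$, represented with $z_1,z_2,z_3=0,1,\infty$. This normalization defines morphisms $\pi_i:\M_{0,n}\to\PP^1$. We index the boundary divisors $D_I$ by the sets $I\subset[n]$ with $|I|\ge2$ and $|I\cap\{1,2,3\}|\le1$. Let $\ell_I(z)$ be the valuation along $z$ of a local equation of $D_I$. Then $\ell(z)=(\ell_I(z))$ is a rational point of the cone complex of $\M_{0,n}$.

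Suppose that $L$ is effective. Choose $m$ such that the invariants of degree $m$ generate all those of degree divisible by $m$. They give sections of $\bigotimes_i\pi_i^*\mathcal{O}(m\,c_i\cdot d)$ which define the rational map $\phi_L$. By Lemma \ref{lem:KN}, their base ideal $\mathcal{J}$ satisfies
\begin{equation}\label{eq:base}
v(z^*\mathcal{J})=m\,h_L(z)\quad\text{for every arc }z.
\end{equation}

\begin{lemma}\label{lem:extend}
Suppose there are constants $\eta_I$ with $h_L(z)=\sum\eta_I\ell_I(z)$ for all arcs. Then $\phi_L$ extends to $\M_{0,n}$, and the polarization of $Q_L$ pulls back to
\[\mathcal{D}_L=\sum_i(c_i\cdot d)\,\pi_i^*\mathcal{O}(1)-\sum_I\eta_ID_I.\]
\end{lemma}

\begin{proof}
A general arc transverse to $D_I$ shows that $\mathcal{J}$ has order $m\eta_I$ along $D_I$. Hence $\mathcal{J}=\mathcal{J}'\cdot\mathcal{O}(-\sum m\eta_ID_I)$, where the ideal $\mathcal{J}'$ has valuation $0$ on every arc. Every point is the center of an arc, so $\mathcal{J}'=\mathcal{O}$.
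\end{proof}

\subsection{Models}
A \emph{model} is a surface $\mathcal{C}$ obtained from $\PP^1$ over some $\CC[[\tau^{1/N}]]$ by successively blowing up smooth points of the special fiber. Its dual graph is a tree, rooted at the original component. For an edge $e$, let $Y_e$ be the subcurve beyond $e$. It is the total transform of an exceptional curve, so $Y_e^2=-1$ and distinct $Y_e$ are orthogonal.

The model is \emph{adapted} to a list of points $z$ if they extend to disjoint sections. In that case let $I_e$ be the set of $i$ such that $z_i$ meets $Y_e$. Then $Nv(z_i\wedge z_j)$ is the number of edges with $i,j\in I_e$. For an arc, $N\ell_I(z)$ is the number of edges with $I_e=I$.

A \emph{degree function} of total degree $r$ is a collection of integers $k=(k_e)$ such that $\mathcal{L}_k=\mathcal{O}(r)(-\sum k_eY_e)$ has nonnegative degree on each component. Note that $k_e$ is its degree on $Y_e$. Such a bundle is globally generated. For $u\in\QQ$ we obtain a lattice
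\[\Lambda(u,k)=\tau^uH^0(\mathcal{C},\mathcal{L}_k)\otimes\mathfrak{o}\]
of binary forms of degree $r$. An \emph{interpolation set} for $k$ consists of $r+1$ disjoint sections $q_j$, with $\deg(\mathcal{L}_k|_C)$ of them on each component $C$ and one more on the root. For a section $q$, write $k(q)=\frac1N\sum k_e$, summed over the edges such that $q$ meets $Y_e$.

\begin{lemma}\label{lem:lattice}
Let $k,k'$ be degree functions of total degrees $r,r'$.
\begin{enumerate}
\item A form $f$ lies in $\Lambda(u,k)$ if and only if $v(f(q_j))\ge u+k(q_j)$ for all $q_j$ in a given interpolation set.
\item The matrix of coefficients of a basis of $\Lambda(u,k)$ has determinant of valuation $(r+1)u+\frac1N\sum_e\binom{k_e+1}2$.
\item For $f\in\Lambda(u,k)$ and $f'\in\Lambda(u',k')$ we have
\[v(\Res(f,f'))\ge r'u+ru'+\tfrac1N\textstyle\sum_ek_ek'_e.\]
Equality holds if $\tau^{-u}f$ and $\tau^{-u'}f'$ are sections of $\mathcal{L}_k$ and $\mathcal{L}_{k'}$ with no common zero.
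\end{enumerate}
\end{lemma}

\begin{proof}
We may take $u=u'=0$. The bundle $\mathcal{L}_k(-\sum q_j)$ has degree $-1$ on the root and $0$ elsewhere, so it has no cohomology. Restriction of sections of $\mathcal{L}_k$ to the $q_j$ is therefore an isomorphism, which is (1).

Exactly $k_e$ of the $q_j$ meet $Y_e$. For a basis $(f_i)$, part (1) thus gives $Nv(\det f_i(q_j))=\sum k_e^2$. This determinant is, up to sign, the determinant in (2) times $\prod_{i<j}q_i\wedge q_j$. The product has valuation $\frac1N\sum\binom{k_e}2$, and (2) follows.

The inequality in (3) is a bound on the coefficients of the resultant in lattice coordinates, so it suffices to consider sections $f,f'$ on $\mathcal{C}$ with nonzero resultant. Let $D,D'$ be their divisors. The intersection number of the two forms on $\PP^1$ is
\[Nv(\Res(f,f'))=(D+\textstyle\sum k_eY_e)\cdot(D'+\sum k'_eY_e)=D\cdot D'+\sum k_ek'_e.\]
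The horizontal part of $D$ meets $D'$ properly, and $\mathcal{L}_{k'}$ has nonnegative degree on the vertical part. So $D\cdot D'\ge0$, with equality if the divisors are disjoint.
\end{proof}

A model is \emph{adapted} to $g\in G(K)$ if, for each $a$, there are $u_a\in\QQ$ and a degree function $k_a=(k_{ea})_e$ of total degree $d_a$ such that the coordinates of $\tau^{-u_a}g\iota_a$ are sections generating $\mathcal{L}_{k_a}$. Semistable reduction for the pointed graph of $g\circ\iota$ gives a model adapted to any given $g$ and $z$, for every sufficiently divisible $N$.

On such a model $v(g\iota_a(q))=u_a+k_a(q)$ for every section $q$. General constant linear combinations of the coordinates of $g\iota_a$ and $g\iota_b$ attain equality in Lemma \ref{lem:lattice}(3), so that bound computes $v(gR_{ab})$. Writing $k_e=(k_{ea})_a\in\mathcal{K}$ and $c_I=\sum_{i\in I}c_i$, we obtain
\begin{equation}\label{eq:F}
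F_L(g,z)=\sum_at_a(d_a+1)u_a+\frac1N\sum_e\bigl(\gamma(k_e,k_e)+c_{I_e}\cdot k_e\bigr).
\end{equation}
The next lemma says that the Chow forms are controlled by finitely many auxiliary points.

\begin{lemma}\label{lem:dominate}
Let $\mathcal{C}$ be adapted to $g$ and to a list $y$ which contains $z$ and an interpolation set for each $k_a$. Let $\mathcal{C}'$ be adapted to a list $y'$, with the same $N$ and the same rooted marked tree, and let $z'\subset y'$ correspond to $z$. If $g'\in G(K)$ and $\epsilon\in\QQ_{\ge0}$ satisfy $v(g'\iota_a(y'_j))\ge v(g\iota_a(y_j))-\epsilon$ for all $a,j$, then
\[F_L(g',z')\ge F_L(g,z)-\epsilon\textstyle\sum_at_a(d_a+1).\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lattice}(1), the coordinates of $g'\iota_a$ lie in the lattice $\Lambda(u_a-\epsilon,k_a)$ of $\mathcal{C}'$. Apply Lemma \ref{lem:lattice}(3) and compare with \eqref{eq:F}.
\end{proof}

\section{Multidegrees and Hassett weights}

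In this section $X=\prod\PP^{d_a}$ and we prove Theorem \ref{thm:contraction}. As in \cite{GS,Gia,GJM}, the task is to distribute the degree over the components of a stable curve. For one factor the degree of a tail is given by a rounding formula \cite[\S3]{GJM}. For coupled factors it will be a minimizer of
\[E_I(k)=E(k)-c_I\cdot k,\qquad k\in\mathcal{K},\]
and we must show that the minimizers for different tails are compatible. Put $\eta_I=-\min E_I\ge0$. The definition of $t_a$ gives
\begin{equation}\label{eq:total}
c_{[n]}\cdot x=\textstyle\sum_at_a(d_a+1)x_a-2\gamma(d,x),
\end{equation}
and expanding with this identity yields
\begin{equation}\label{eq:sym}
E(d)=\tfrac12c_{[n]}\cdot d,\qquad E_{I^c}(d-k)=E_I(k)+\tfrac12(c_I-c_{I^c})\cdot d.
\end{equation}
Inequalities between vectors are meant componentwise.

\begin{lemma}\label{lem:super}
There are vectors $k(I)\in\mathcal{K}$, with $k(\varnothing)=0$ and $k([n])=d$, such that $k(I)$ minimizes $E_I$ for each nonempty proper $I$, and $k(I)+k(J)\le k(I\cup J)$ for disjoint $I,J$.
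\end{lemma}

\begin{proof}
There are finitely many possible functions $k(\cdot)$, so by a limit argument we may assume that the $c_{ia}$ are generic positive real numbers. For $i\notin I$ the coefficient of $c_{ia}$ in $E_I(k)$ is $\binom{k_a+1}2/(d_a+1)$, which determines $k_a$. So each nonempty proper $I$ has a unique minimizer $k(I)$, and $k(I^c)=d-k(I)$ by \eqref{eq:sym}.

For $I\subset J$, the nonnegativity of $\gamma$ and of $c_J-c_I$ gives
\[E_I(\min(k,l))+E_J(\max(k,l))\le E_I(k)+E_J(l).\]
By uniqueness, $k(I)\le k(J)$. Consequently $k(I)+k(J)\le d$ whenever $I$ and $J$ are disjoint.

It remains to show that $p:=k(I_1)+k(I_2)+k(I_3)-d\le0$ for every partition of $[n]$ into three nonempty sets. Let $p^+=\max(p,0)$. The previous paragraph gives $p^+\le k(I_j)$ for each $j$. For an integer vector $0\le x\le p^+$ we may therefore form
\begin{align*}
\Delta(x)&=\sum_{j=1}^3\bigl(E_{I_j}(k(I_j)-x)-E_{I_j}(k(I_j))\bigr)\\
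&=\frac12\sum_at_ax_a(3x_a-2p_a-1)-\sum_{a,b}\gamma_{ab}\,x_a(3x_b-2p_b),
\end{align*}
where the second equality uses \eqref{eq:total}. By uniqueness, $\Delta(x)>0$ unless $x=0$.

Choose the $x_a$ at random, independently, by rounding $\frac23p_a^+$ up or down so that the mean is $\frac23p_a^+$. If $p_a\le0$ then $x_a=0$. If $p_a\ge1$ then
\[0\le\mathbb{E}[x_a(3x_a-2p_a)]=3\operatorname{Var}(x_a)\le\tfrac23\le\mathbb{E}[x_a].\]
For $a\ne b$ we have $\mathbb{E}[x_a(3x_b-2p_b)]=2\,\mathbb{E}[x_a](p_b^+-p_b)\ge0$. Hence $\mathbb{E}[\Delta(x)]\le0$. This forces $x=0$ with probability one, so $p\le0$.
\end{proof}

\begin{proposition}\label{prop:linear}
The linearization $L$ is effective if and only if $\eta_{\{i\}}=0$ for all $i$. In this case $h_L(z)=\sum_I\eta_I\ell_I(z)$ for every arc.
\end{proposition}

\begin{proof}
Take a model adapted to $g$ and $z$. The $d_a+1$ coordinates of $g\iota_a$ lie in $\Lambda(u_a,k_a)$, and their determinant is a nonzero constant. Lemma \ref{lem:lattice}(2) gives $(d_a+1)u_a\le-\frac1N\sum_e\binom{k_{ea}+1}2$. By \eqref{eq:F},
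\begin{equation}\label{eq:bound}
F_L(g,z)\le-\frac1N\sum_eE_{I_e}(k_e).
\end{equation}
Conversely, let any degree functions $k_a$ be given. Choose $u_a$ so that the determinant of $\Lambda(u_a,k_a)$ is a unit. Take for the coordinates of $g\iota_a$ a basis of $H^0(\mathcal{L}_{k_a})$ multiplied by $\tau^{u_a}$, adjusting one member by a unit so that $g\in G(K)$. Then \eqref{eq:bound} is an equality.

Suppose that $E_{\{i\}}(k)<0$ for some $i$ and $k$. For any constant $z$, blow up $z_i$ once and assign $k$ to the resulting edge. This shows $h_L(z)>0$, so every $z$ is unstable and $L$ is not effective.

Otherwise $\eta_I=0$ for $|I|\le1$, and \eqref{eq:bound} gives $h_L(z)\le\sum\eta_I\ell_I(z)$. In particular $L$ is effective. By Lemma \ref{lem:super}, setting $k_e=k(I_e)$ defines degree functions, and these attain the bound.
\end{proof}

By Lemma \ref{lem:extend}, $\phi_L$ extends to $\M_{0,n}$. Put $S(I)=\frac12c_I\cdot d-\eta_I$, so that $S(I)=S(I^c)$ by \eqref{eq:sym}. The standard relation $\psi_i=\sum_{I\ni i}D_I-2\pi_i^*\mathcal{O}(1)$ gives
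\begin{equation}\label{eq:class}
\mathcal{D}_L=\sum_IS(I)D_I-\sum_iS(\{i\})\psi_i.
\end{equation}
The degree of $\mathcal{D}_L$ on the $F$-curve of a partition $I_1\sqcup\cdots\sqcup I_4$ is therefore
\begin{equation}\label{eq:Fdeg}
\eta_{I_1\cup I_2\cup I_3}-\eta_{I_1\cup I_2}-\eta_{I_1\cup I_3}-\eta_{I_2\cup I_3}+\eta_{I_1}+\eta_{I_2}+\eta_{I_3}.
\end{equation}
For $X=\PP^d$ these degrees were computed in \cite{GJMS}.

We can now finish the proof of Theorem \ref{thm:contraction}. Suppose that all $c_i\ne0$. Then $0<w_i\le1$, and taking $k=d$ shows that $\sum w_i\ge2$. Write $w_I=\sum_{i\in I}w_i$. If $w_I\le1$, then $E_I\ge(1-w_I)E\ge0$, so $\eta_I=0$.

If $\sum w_i>2$, each fiber of $\M_{0,n}\to\M_{0,\vec w}$ is a product of spaces $\M_{0,I\cup\{*\}}$ with $w_I\le1$. Its curve classes are spanned by $F$-curves with $I_1\cup I_2\cup I_3$ inside one such $I$, and \eqref{eq:Fdeg} vanishes on them. If $\sum w_i=2$, then one of $\eta_I,\eta_{I^c}$ vanishes for each $I$, so $S(I)=\frac12\min(c_I\cdot d,c_{I^c}\cdot d)$. Moreover $\vec w$ is proportional to $(c_i\cdot d)_i$. By \eqref{eq:class} applied to $X=\PP^1$, the class $\mathcal{D}_L$ is then pulled back from $\M_{0,\vec w}$.

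In both cases $\phi_L$ is constant on the fibers of $\M_{0,n}\to\M_{0,\vec w}$. That morphism has connected fibers and normal target, so $\phi_L$ factors through it. \qed

\section{Stability of osculating flags}

We return to arbitrary $G$. Let $W$ be the Weyl group, $\sigma_0$ its longest element, and $\lambda^*=-\sigma_0\lambda$. Call a tuple $(\lambda_i)$ of rational dominant weights \emph{effective} if $\bigotimes V_{m\lambda_i}$ has a nonzero invariant for some $m\ge1$. Equivalently, $0$ lies in the sum of the coadjoint orbits of the $\lambda_i$ under a maximal compact subgroup (see \cite{Kum}).

\subsection{Smooth curves}
In this subsection $\iota$ denotes the principal curve in $G/B$. The following lemma is a form of the Pl\"ucker inequality, which Eisenbud and Harris \cite{EH} used to show that osculating Schubert varieties in a Grassmannian meet properly.

\begin{lemma}\label{lem:plucker}
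Let $g\in G$. Then $g\iota(z)\in B\sigma_0B/B$ for general $z$. If $g\iota(z_i)\in B\sigma_iB/B$ for distinct points $z_i$, then every dominant weight $\nu$ satisfies
\[\textstyle\sum_i\langle\nu,\rho^\vee+\sigma_i\rho^\vee\rangle\le\langle\nu,2\rho^\vee\rangle.\]
\end{lemma}

\begin{proof}
Near a point of the cell of $\sigma$, the curve has the form $x\mapsto b\dot\sigma b'e^{xf}B$. Here $b,b'\in B$, and $f$ is a combination of the negative simple root vectors with all coefficients nonzero. The same is true of $\mathrm{Ad}(b')f$ modulo $\mathfrak{b}$. At a general point the curve is tangent to the cell containing that point, so $\mathrm{Ad}(b')f\in\mathrm{Ad}(\dot\sigma^{-1})\mathfrak{b}+\mathfrak{b}$. Thus $\sigma$ makes every simple root negative, and $\sigma=\sigma_0$.

It follows that the lowest weight coordinate of $g\iota_{\nu^*}$ is a nonzero binary form of degree $\langle\nu,2\rho^\vee\rangle$. Near $z_i$ it is a multiple of the coordinate of weight $-\sigma_i^{-1}\nu$ of $b'e^{xf}\iota_{\nu^*}(1,0)$. It therefore vanishes at $z_i$ to order at least $\langle\nu^*+\sigma_i^{-1}\nu,\rho^\vee\rangle=\langle\nu,\rho^\vee+\sigma_i\rho^\vee\rangle$.
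\end{proof}

Proper intersection fails in general flag varieties \cite{Sot}. For semistability, however, a weighted dimension count like that of Belkale and Kumar \cite{BK} is enough.

\begin{proposition}\label{prop:flags}
If $(\lambda_i)$ is effective and the points $z_i\in\PP^1(\CC)$ are distinct, then for some $m\ge1$ there is an invariant linear form which is nonzero on $\bigotimes\iota_{m\lambda_i}(z_i)$.
\end{proposition}

\begin{proof}
Assume first that $G$ is simply laced. Let $Y=\prod G/P_i$, with $P_i$ chosen so that $\lambda_i$ is ample. Suppose that the image $y\in Y$ of $(\iota(z_i))$ is unstable.

We use the stratification of the unstable locus \cite[\S\S12--13]{Kir}. The stratum of $y$ has the form $\mathcal{S}\cong G\times^{P(\xi)}\mathcal{S}'$ for a one-parameter subgroup $\xi$. Here $\mathcal{S}'$ is open in the attracting set of a component of the fixed locus of $\xi$, and it contains both $y$ and $y_0=\lim_{t\to0}\xi(t)y$. After translating $y$ by some $g$ we may assume that $\xi$ is dominant.

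The space $T_{y_0}\mathcal{S}$ contains the nonnegative weight spaces of $T_{y_0}Y$, and its negative weights are those of $\mathfrak{g}$. Since $Y$ has semistable points, $\dim\mathcal{S}<\dim Y$. So the absolute values of the negative weights of $T_{y_0}Y$ add up to more than $\langle2\rho,\xi\rangle$.

On the other hand, let $g\iota(z_i)\in B\sigma_iB/B$. The tangent weights of $G/B$ at the limit of this point are $-\langle\sigma_i\alpha,\xi\rangle$ for $\alpha>0$. The positive roots of the form $\sigma_i\alpha$ add up to $\rho+\sigma_i\rho$. Passing to $G/P_i$ only removes weights, so
\[\textstyle\sum_i\langle\rho+\sigma_i\rho,\xi\rangle>\langle2\rho,\xi\rangle.\]
The identification of roots with coroots takes $\rho$ to $\rho^\vee$ and $\xi$ to a dominant weight. This contradicts Lemma \ref{lem:plucker}.

In general, $G$ is the fixed group of a diagram automorphism of a simply laced group $\widetilde G$, and its principal $\SL_2$ is principal in $\widetilde G$. Extend $\lambda_i$ by zero on the orthogonal complement of the Cartan subalgebra of $G$. The resulting weights $\widetilde\lambda_i$ are dominant, because simple roots of $\widetilde G$ restrict to simple roots of $G$. They are effective by the criterion on coadjoint orbits. Apply the first case to $\widetilde G$, and restrict the invariant to the $G$-submodules $V_{m\lambda_i}\subset V_{m\widetilde\lambda_i}$ generated by the highest weight vectors.
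\end{proof}

\subsection{Degenerating curves}
Let $\lambda_i=\sum_ac_{ia}\omega_a$ and $\lambda_I=\sum_{i\in I}\lambda_i$, and take a model adapted to $z$. A \emph{labelling} assigns a rational dominant weight $\mu_e$ to each edge so that the following tuple is effective at every vertex: the $\lambda_i$ of the points on that component, the $\mu_e$ of the edges leading away from the root, and $\mu_e^*$ for the edge leading toward the root. Similar labellings describe Speyer's degenerations of osculating Schubert problems \cite{Spe}.

\begin{proposition}\label{prop:label}
If $\gamma=0$, then
\[h_L(z)=\inf_{\text{labellings }\mu}\ \frac1N\sum_e\langle\lambda_{I_e}-\mu_e,\rho^\vee\rangle.\]
\end{proposition}

\begin{proof}
The invariants of degree $m$ in Lemma \ref{lem:KN} amount to invariant linear forms on $\bigotimes V_{m\lambda_i}$, evaluated on $\bigotimes\iota_{m\lambda_i}(z_i)$. By complete reducibility these forms are spanned by composites, along the tree, of nonzero $G$-maps
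\[\chi_x:\bigotimes_{i\text{ on }x}V_{m\lambda_i}\otimes\bigotimes_{e\text{ leaving }x}V_{m\mu_e}\longrightarrow V_{m\mu_{e(x)}}.\]
Here $x$ runs over the vertices, $e(x)$ is the edge entering $x$, and the target is $\CC$ at the root. The weights $\mu_e$ form a labelling. We compute the leading term of such a composite.

Put $\varpi=\tau^{1/N}$. For an edge $e$ from $x$ to $x'$, choose $A_e\in\SL_2(\CC)$ taking $(1,0)$ to the position of the node on $x$. Define coordinates on $x'$ by $z^x=A_e\diag(1,\varpi)z^{x'}$, so that the node lies at $(0,1)$ on $x'$. We have
\[\iota_\lambda(\diag(1,\varpi)z)=\varpi^{\langle\lambda,\rho^\vee\rangle-\rho^\vee}\iota_\lambda(z).\]
Let $y_{x'}$ be the output of $\chi_{x'}$, computed in the coordinates of $x'$. By equivariance, the corresponding input of $\chi_x$ in the coordinates of $x$ is
\[\varpi^{m\langle\lambda_{I_e}-\mu_e,\rho^\vee\rangle}A_e\Theta_e\,y_{x'},\qquad\Theta_e=\varpi^{\langle m\mu_e,\rho^\vee\rangle-\rho^\vee}.\]
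The operator $\Theta_e$ on $V_{m\mu_e}$ is integral, and modulo $\varpi$ it is the projection onto the highest weight line. By induction the composite has value
\[\varpi^{m\sum_e\langle\lambda_{I_e}-\mu_e,\rho^\vee\rangle}\Bigl(\prod_x\zeta_x+O(\varpi)\Bigr).\]
Up to a nonzero constant, $\zeta_x$ is the value of $\chi_x$, viewed as an invariant linear form, at the special points of the component $x$. (The highest weight coordinate on $V_\mu$ is the pairing with $\iota_{\mu^*}(0,1)$.)

This proves the inequality $\ge$. For any labelling and sufficiently divisible $m$, Proposition \ref{prop:flags} provides maps $\chi_x$ with all $\zeta_x\ne0$. This proves equality.
\end{proof}

\begin{proposition}\label{prop:tropical}
For every $L$ and every arc $z$, the number $h_L(z)$ depends only on $\ell(z)$.
\end{proposition}

\begin{proof}
Let $\ell(z)=\ell(z')$ and $g\in G(K)$. Choose $\mathcal{C}$ and $y$ as in Lemma \ref{lem:dominate}, with $z'$ defined over the same base and with $y$ of length $M>\max_a\dim V_a$. The smallest models adapted to $z$ and $z'$ have the same marked tree. Copying the remaining blow-ups and sections produces $(\mathcal{C}',y')$ as in that lemma.

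Let $\Pi(y)\subset\mathbb{R}^{M\times\mathcal{A}}$ be the closure of the set of vectors bounded above by $(v(g_0\iota_a(y_j)))_{j,a}$ for some $g_0\in G(K)$. This set is convex. Indeed, given $g_0$ and $g_1$, the Cartan decomposition gives $g_1=\kappa_1\xi(\tau^s)\kappa_0g_0$ with $\kappa_0,\kappa_1\in G(\mathfrak{o})$, $s\in\QQ$ and $\xi$ a one-parameter subgroup. The element $g_2=\xi(\tau^{s/2})\kappa_0g_0$ then satisfies $2v(g_2x)\ge v(g_0x)+v(g_1x)$ for every vector $x$ in a representation.

The support function of $\Pi(y)$ is infinite outside the nonnegative orthant. At a rational point $\vec b$ of the orthant it equals $h_{(0,\vec b)}(y)$. By Proposition \ref{prop:label}, the support functions of $\Pi(y)$ and $\Pi(y')$ agree at all rational points. They are finite when $\dim V_a$ of the points have weight $\omega_a$ and the rest have weight $0$, since the determinant is then an invariant and yields a labelling. Such vectors span $\mathbb{R}^{M\times\mathcal{A}}$. A lower semicontinuous convex function that is finite on an open set is determined by its values at rational points. Hence $\Pi(y)=\Pi(y')$.

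So for each rational $\epsilon>0$ there is a $g'$ as in Lemma \ref{lem:dominate}, and $h_L(z')\ge F_L(g,z)$. Taking the supremum over $g$ and exchanging $z$ with $z'$ completes the proof.
\end{proof}

From now on we regard $h_L$ as a function of $\ell$. We will use Luna's criterion \cite{Lun}: if a reductive subgroup $H$ fixes a vector, then the $G$-orbit of that vector is closed if and only if its $N_G(H)$-orbit is closed. The image of the principal $\SL_2$ has finite index in its normalizer and fixes each $R_{ab}$. So each orbit $G\cdot R_{ab}$ is closed.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
All constant arcs have $\ell=0$. By Proposition \ref{prop:tropical}, if one of them is semistable then all are.

Let $L$ be interior, and suppose that a constant arc $z$ is not stable. Then $F_L(\xi(\tau),z)=0$ for a nontrivial one-parameter subgroup $\xi$. The linear function $L'\mapsto F_{L'}(\xi(\tau),z)$ is nonpositive on the effective cone and vanishes at an interior point, so it is identically zero. Choose $a\in\mathcal{A}$ in a simple factor on which $\xi$ is nontrivial. Then $R_{aa}$ and $\iota_a(z_1)$ have nonzero limits under $\xi$, and these limits are fixed vectors.

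The first limit is $gR_{aa}$ for some $g\in G$. The second lies on the cone over the rational normal curve $g\iota_a(\PP^1)$, because incidence is a closed condition. Thus $\xi$ preserves this curve, and it acts on its span with weights $r_0,\ldots,r_{d_a}$ in arithmetic progression. The Chow form has weight $d_a(r_0+r_{d_a})$, and a fixed point of the curve has weight $r_0$ or $r_{d_a}$. Hence all $r_j=0$. But by Lemma \ref{lem:plucker}, a general point of the curve has a nonzero component of the lowest $\xi$-weight of $V_a$, which is negative. This contradiction proves stability.

The quotient separates stable orbits. An element of $G$ relating two pointed principal curves preserves $\iota_a(\PP^1)\cong\PP^1$ and identifies the marked points. So $\phi_L$ is injective, and being dominant it is birational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toroidal}(1)]
The space $\M_L$ is the normalized blow-up of $\mathcal{J}$. Fix a point of $\M_{0,n}$ and a small affine neighborhood $U$. Let $s_I$ be equations for the boundary divisors through the point, and let $\mathfrak{c}$ be the corresponding cone. For $\ell\in\mathfrak{c}$, let $v_\ell$ be the monomial valuation at the generic point of the stratum with $v_\ell(s_I)=\ell_I$. Then $v_\ell(\mathcal{J})=\min_{p\in\mathcal{N}}p\cdot\ell$ for a finite set of exponents $\mathcal{N}$.

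For rational $\ell\ne0$ the valuation $v_\ell$ is a multiple of the order along a toroidal divisor, so $v_\ell(\mathcal{J})$ is computed by a general arc with $\ell(z)=\ell$. By \eqref{eq:base} and Proposition \ref{prop:tropical},
\[v(z^*\mathcal{J})=m\,h_L(\ell(z))=\min_{p\in\mathcal{N}}p\cdot\ell(z)\]
for \emph{every} arc centered in $U$. Thus $\mathcal{J}$ and the monomial ideal $(s^p:p\in\mathcal{N})$ have the same order along every divisor over $U$. They therefore have the same integral closure and the same normalized blow-up. This is the toroidal modification given by the domains of linearity of $h_L$.
\end{proof}

The proof shows that $h_L$ is concave and piecewise linear on each cone, and that $\phi_L$ extends to $\M_{0,n}$ if and only if $h_L$ is linear on each cone.

\section{When modifications are needed}

In this section we prove Theorems \ref{thm:classification} and \ref{thm:toroidal}(2). In the former, (1) trivially implies (2).

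\subsection{Self-dual factors}\label{sec:selfdual}
Assume (3). Replace each self-dual factor of $X$ by $\PP^1$, and the corresponding factor of $G$ by its principal $\SL_2$. This gives a product of projective spaces $X'$ and a homomorphism $G'\to G$. Put $m_a=d_a$ for the replaced factors and $m_a=1$ for the others. Define $L'$ by $\gamma'_{ab}=m_am_b\gamma_{ab}$ and $c'_{ia}=m_ac_{ia}$. For $g\in G'(K)$, the data $u_a,k_a$ for $X$ are $m_a$ times those for $X'$. So \eqref{eq:F} gives $F_L(g,z)=F_{L'}(g,z)$.

Now let $g\in G(K)$, choose $y$ as in Lemma \ref{lem:dominate}, and consider a replaced factor with node $a$. The invariant bilinear form on $V_a$ pairs $\iota_a(x)$ and $\iota_a(x')$ to a nonzero constant times $(x\wedge x')^{d_a}$. Rescale the $y_j$ to vectors $\widetilde y_j$ with $v(g\iota_a(\widetilde y_j))=0$. Then $v(\widetilde y_i\wedge\widetilde y_j)\ge0$ for all $i,j$. So the $\widetilde y_j$ lie in a lattice $A^{-1}\mathfrak{o}^2$ with $A\in\SL_2(K)$, which means that $v(A\iota_a(y_j))\ge v(g\iota_a(y_j))$ for all $j$. By Lemma \ref{lem:dominate}, replacing this component of $g$ by $A$ does not decrease $F_L$.

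Hence $h_L=h_{L'}$. Proposition \ref{prop:linear} and Lemma \ref{lem:extend} show that $\phi_L$ extends and that $\mathcal{D}_L=\mathcal{D}_{L'}$. This proves (1) and the factorization through Hassett's space.

\subsection{The remaining flag varieties}
Assume (2), and let $n>\max_a\dim V_a$. Interior linearizations $L'$ then exist: the determinants used above give effective linearizations spanning the subspace $\gamma=0$, and each $(\gamma,0)$ is effective because the orbits $G\cdot R_{ab}$ are closed. For effective $L$ and any $g$ we have
\[F_L(g,z)+\epsilon F_{L'}(g,z)\le h_{L+\epsilon L'}(z)\le h_L(z)+\epsilon h_{L'}(z).\]
So $h_{L+\epsilon L'}\to h_L$ as $\epsilon\to0$, and $h_L$ is linear on cones for every effective $L$. Taking $L$ supported on one factor, we may assume that $G$ is simple. Suppose that $\mathcal{A}$ is not a single self-dual node. We must show that $\mathcal{A}$ is a single end node in type $A$.

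Write $\mu_j$ for the coordinates of a weight $\mu$ in the basis of simple roots, and take inequalities and minima in these coordinates. The minimum of two dominant weights is dominant. For dominant $\mu$ and $\lambda$, we have $\mu\le\lambda$ if and only if $\mu\in\conv(W\lambda)$.

By our assumption there are nonzero dominant weights $\alpha,\beta$ supported on $\mathcal{A}$ such that $\alpha$ and $\beta^*$ are not proportional. Their coordinates are positive. After rescaling $\alpha$, we may assume that $\alpha_j\ne\beta_j^*$ for all $j$ and that $\Omega=\{j:\alpha_j<\beta_j^*\}$ is a nonempty proper set of nodes. Fix any $a\in\mathcal{A}$ and put $\omega=\omega_a$. For a small rational $\epsilon>0$ let
\[\bar\mu=\min(\alpha,\,\beta^*+\epsilon\omega^*),\qquad\bar\nu=\min(\beta,\,\alpha^*+\epsilon\omega^*).\]
Take $\gamma=0$ and $n=3M$, with $M$ large and divisible. Give weight $\alpha/M$ to each point of a set $I$ of size $M$, and weight $\beta/M$ to each point of a disjoint set $J$ of size $M$. Give weight $\epsilon\omega/M$ to the remaining points, which include $1,2,3$. We examine $h=h_L$ as a function of $(\ell_I,\ell_J)$.

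The weight $\bar\mu$ is an average of $M$ Weyl conjugates of $\alpha$, and $\bar\mu^*$ is an average of $M$ conjugates of $\beta+\epsilon\omega$. So $\bar\mu$ is a labelling of the tree with the single edge $I$. Proposition \ref{prop:label} gives $h(1,0)\le\langle\alpha-\bar\mu,\rho^\vee\rangle$, and in particular $L$ is effective. Likewise $h(0,1)\le\langle\beta-\bar\nu,\rho^\vee\rangle$.

A labelling $(\mu,\nu)$ of the tree with both edges satisfies $\mu\le\alpha$ and $\nu\le\beta$. If $V_{\nu^*}$ occurs in $V_\mu\otimes U$, then $\nu^*-\mu$ is a weight of $U$. So the middle vertex gives
\[\nu^*-\mu,\ \mu^*-\nu\in\epsilon\conv(W\omega).\]
It follows that $\mu\le\bar\mu$ and $\nu\le\bar\nu$. Since $h(1,1)=h(1,0)+h(0,1)$, there must be labellings arbitrarily close to $(\bar\mu,\bar\nu)$. Therefore $\delta:=(\bar\nu^*-\bar\mu)/\epsilon$ lies in $\conv(W\omega)$, and $|\delta|\le|\omega|$ for an invariant norm.

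For small $\epsilon$ we have $\delta_j=(\omega)_j$ on $\Omega$ and $\delta_j=-(\omega^*)_j$ off $\Omega$. Write $\kappa=\omega+\omega^*=\kappa'+\kappa''$, with $\kappa'$ a combination of the simple roots in $\Omega$ and $\kappa''$ a combination of the others. Both are nonzero, and $\delta=\omega-\kappa''=\kappa'-\omega^*$. Hence
\[0<|\kappa''|^2\le2(\omega,\kappa''),\qquad0<|\kappa'|^2\le2(\omega^*,\kappa').\]
So $a\notin\Omega$, whereas the dual node $a^*$ lies in $\Omega$. In particular $a\ne a^*$, and $G$ has type $A_r$, $D_{2r+1}$ ($r\ge2$) or $E_6$.

Let the roots have squared length $2$. Then $(\omega,\kappa'')=(\kappa,\kappa'')=\kappa_a$, and the first inequality becomes $-(\kappa',\kappa'')\le\kappa_a$. The path from $a$ to $a^*$ in the Dynkin diagram contains adjacent nodes $j\in\Omega$ and $j'\notin\Omega$, and we conclude that $\kappa_j\kappa_{j'}\le\kappa_a$. The coordinates of $\kappa$ along this path are as follows:
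\begin{itemize}
\item in type $A_r$ they all equal $\min(a,r+1-a)$;
\item in type $D_{2r+1}$ they are $(r,2r-1,r)$;
\item in type $E_6$ they are $(2,3,4,3,2)$ or $(6,8,6)$.
\end{itemize}
So $a$ is an end node in type $A$. This holds for every $a\in\mathcal{A}$. Both end nodes cannot lie in $\mathcal{A}$, since $\mathcal{A}$ is disjoint from $\Omega$ while $a^*\in\Omega$. This proves Theorem \ref{thm:classification}. \qed

\subsection{Arbitrarily fine modifications}
Let $\mathcal{T}=\SL_2(\mathfrak{o})\backslash\SL_2(K)$ be the Bruhat--Tits tree, with $\dist(p,q)=-2v(pq^{-1})$. The points $z_i$ of an arc are ends of $\mathcal{T}$, and they span the metric tree $\ell(z)$. The function $b_i(p)=-2v(pz_i)$ has slope $-1$ toward $z_i$ and slope $1$ in every other direction.

Let $X$ be a product of copies of $\PP^1$ and $\SL_3/B$, and write $\hat p=\Sym^2p$. The resultant of a form with a linear form is its value at the root of the latter. So the mixed terms $-v(gR_{ab})$ are as follows. For two factors $\PP^1$, on which $g$ has components $p$ and $q$, we get $\frac12\dist(p,q)$. For a factor $\SL_3/B$ and a factor $\PP^1$, with components $x$ and $p$, the two nodes give $-v(x\hat p^{-1})$ and $-v(\hat px^{-1})$.

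\begin{lemma}\label{lem:midpoint}
Let $p,q,r\in\mathcal{T}$, and let $o$ be the midpoint of $p$ and $q$. Then
\[\Gamma(p,q,r):=\min_{x\in\SL_3(K)}\bigl(-2v(x\hat p^{-1})-2v(x\hat q^{-1})-v(\hat rx^{-1})\bigr)=\tfrac32\dist(p,q)+\dist(r,o).\]
\end{lemma}

\begin{proof}
We may assume that $o=1$ and $\hat p=\hat q^{-1}=\diag(\tau^s,1,\tau^{-s})$, where $2s=\dist(p,q)$. Let $-x_j$ be the valuation of the $j^{\text{th}}$ column of $x$, so that $x_1+x_2+x_3\ge0$. Then
\[-v(x\hat p^{-1})=\max(x_1+s,x_2,x_3-s),\qquad-v(x\hat q^{-1})=\max(x_1-s,x_2,x_3+s).\]
The first or third column of $\hat r$ has valuation $v(\hat r)=-\dist(r,o)$; by symmetry, say the first. Then $-v(\hat rx^{-1})\ge\dist(r,o)-x_1$. So the expression is at least
\[2(x_1+s)+x_2+(x_3+s)+\dist(r,o)-x_1\ge3s+\dist(r,o).\]
The matrix $x=\diag(\tau^{s/3},\tau^{-2s/3},\tau^{s/3})$ attains this bound.
\end{proof}

Consider any nonnegative rational combination of the functions $b_i$, $\dist$ and $\Gamma$ in finitely many variable points of $\mathcal{T}$. Its infimum is $-h_L(z)$ for a suitable $X$ and $L$: use one factor $\PP^1$ for each variable and one factor $\SL_3/B$ for each occurrence of $\Gamma$.

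\begin{proof}[Proof of Theorem \ref{thm:toroidal}(2)]
Fix a maximal cone $\mathfrak{c}$ and a nonzero rational linear form $\theta$ on it. We first find an effective $L$ such that each maximal domain of linearity of $h_L$ in $\mathfrak{c}$ lies on one side of the hyperplane $\theta=0$.

For $\ell(z)\in\mathfrak{c}$, regard the vertices of the trivalent tree of $\mathfrak{c}$ as points of $\mathcal{T}$. Let $o$ be the vertex adjacent to the first leaf. The distances from $o$ to the other vertices form a basis of the linear forms on $\mathfrak{c}$. So a positive multiple of $\theta$ equals
\[\sum_{j=1}^{2^m}\dist(p_j,o)-\sum_{j=1}^{2^m}\dist(p_j',o)\]
for suitable vertices $p_j,p_j'$, where repetitions and $o$ itself are allowed. We introduce variables $q\in\mathcal{T}$ one at a time. Each has an intended position, and a cost which depends on it and on earlier variables.
\begin{enumerate}
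\item For each vertex $p$, choose three ends $z_i,z_j,z_k$ with median $p$. The intended position is $p$, and the cost is $b_i(q)+b_j(q)+b_k(q)$.
\item For each vertex $p$, the intended position is the point $\bar p$ on the ray from $o$ to $z_1$ with $\dist(\bar p,o)=\dist(p,o)$. The cost is $\Gamma(p,q,o)+\frac32b_1(q)$.
\item The midpoint of two earlier variables $q',q''$ is introduced with cost $\Gamma(q',q'',q)$. Repeating this, we form the average $r$ of the $\bar p_j$ and the average $r'$ of the $\bar p_j'$.
\end{enumerate}
Finally we add the cost $\dist(r,r')$. At the intended positions it is a positive multiple of $|\theta|$.

When the earlier variables are in position, each cost in (1)--(3) exceeds its intended value by at least half the displacement of $q$. This is clear in (1) and (3). In (2), let $q_0$ be the point nearest to $q$ on the ray from $p$ to $z_1$, and let $s=\dist(q,q_0)$. Then $\dist(p,q)+b_1(q)=b_1(p)+2s$. The midpoint of $p$ and $q$ has distance at least $\frac12(\dist(q_0,\bar p)-s)$ from $o$. So the excess is at least $\frac52s+\frac12\dist(q_0,\bar p)\ge\frac12\dist(q,\bar p)$.

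All the costs are Lipschitz with a constant $C$ independent of $z$. If the $j^{\text{th}}$ variable is displaced by $s_j$, the $j^{\text{th}}$ cost thus exceeds its intended value by at least $\frac12s_j-C\sum_{i<j}s_i$, where $s_j=0$ for the final cost. Weight the $j^{\text{th}}$ cost by $\epsilon^j$. For small rational $\epsilon>0$, the sum is then minimized at the intended positions.

At those positions the costs in (1) and (2) are linear on $\mathfrak{c}$, and the others are absolute values of linear forms. So $-h_L$ is finite on $\mathfrak{c}$, and it is a convex function plus a positive multiple of $|\theta|$. This gives the required $L$.

Any finite rational subdivision is refined by cutting the maximal cones with finitely many rational hyperplanes. Take the product of the corresponding varieties $X$, with no mixed weights between them. The concave functions $h_L$ add, so the resulting $\M_L$ dominates the given modification. The resulting $Q_L$ is the closure of the image of $\mathcal{M}_{0,n}$ in the product of the individual quotients.

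Now add one factor $\PP^1$ for each set of four markings, with weight $1$ on those four points. Its quotient is $\M_{0,4}$, and $\M_{0,n}$ embeds in the product of these spaces (see \cite[\S3]{Gia}). Then $Q_L$ is isomorphic to the closure of the graph of $\phi_L$, so its normalization is $\M_L$.
\end{proof}

\section{Examples and applications}

We close with one family of divisors and two small examples.

\subsection{Minimum cuts}
Let $X=(\PP^1)^r$. Form a graph on $[n]\sqcup\mathcal{A}$, with an edge $ia$ of capacity $c_{ia}/2$ and an edge $ab$ of capacity $\gamma_{ab}$. Identify $k\in\mathcal{K}$ with a subset $U\subset\mathcal{A}$. Then $\frac12c_I\cdot d+E_I(k)$ is the total capacity of the edges leaving $I\cup U$. So $S(I)$ is the least capacity of a cut separating $I$ from $[n]\setminus I$.

\begin{corollary}
Take any finite graph with nonnegative rational capacities and $n$ distinguished vertices. Let $S(I)$ be the least capacity of a cut separating those in $I$ from those not in $I$. Then $\sum_IS(I)D_I-\sum_iS(\{i\})\psi_i$ is semiample on $\M_{0,n}$.
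\end{corollary}

\begin{proof}
Attach a new distinguished vertex to the $i^{\text{th}}$ old one by an edge of capacity $S(\{i\})$, and let $\mathcal{A}$ be the set of all old vertices. This does not change $S$, which is symmetric and subadditive. Now $\eta_{\{i\}}=0$ for all $i$, so Proposition \ref{prop:linear} and \eqref{eq:class} apply.
\end{proof}

These functions $S$ generate the holographic entropy cone of \cite{BNO}, and the nonnegativity of \eqref{eq:Fdeg} is known there as monogamy of mutual information. Other combinatorial criteria for semiampleness are given in \cite{Fed}.

\subsection{A larger GIT cone}
Let $X=\PP^1\times\PP^1$ and $n=6$. Join $1,2,3$ to the first node and $4,5,6$ to the second by edges of capacity $1$, and join the two nodes by an edge of small capacity $\epsilon$.

\begin{proposition}\label{prop:new}
The resulting divisor $\mathcal{D}_L$ is not a nonnegative combination of the divisors obtained from $X=\PP^d$, for any degrees $d$ and any effective linearizations.
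\end{proposition}

\begin{proof}
For small $\epsilon$, a point of $\PP^3\times(\PP^1)^3\times(\PP^1)^3$ is semistable exactly when both triples consist of distinct points. So $Q_L=\PP^3$. The map $\phi_L$ records the change of coordinates between the normalizations by $z_1,z_2,z_3$ and by $z_4,z_5,z_6$, so it is birational. Any semiample summand of $\mathcal{D}_L$ therefore descends to $\PP^3$ and is proportional to $\mathcal{D}_L$.

For a triple $I$, let $\theta(I)$ be the degree on the $F$-curve whose singleton parts are the elements of $I$. For $\mathcal{D}_L$ we find $\theta(123)=\theta(456)=2\epsilon$, and $\theta=0$ on the other triples, which we call mixed.

Suppose that a linearization for $\PP^d$ has this vanishing pattern, with $d$ minimal. Put $c=\sum c_i$ and normalize so that $(d-1)\gamma+c=d+1$. By \eqref{eq:Fdeg}, all $c_i>0$ and $w_{123},w_{456}>1$. This excludes $d=1$ and $\gamma\ge1$, where $\sum w_i=2$. So $\vec w=\vec c$, $c>2$, and
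\[\eta_I=\sum_{j=0}^{d-1}\max\bigl(0,\,c_I-1-j(1-\gamma)\bigr).\]
If $c_i=1$, replacing $(d,c_i)$ by $(d-1,\gamma)$ leaves $\eta_I$ unchanged for $i\notin I$, and hence leaves all the degrees \eqref{eq:Fdeg} unchanged. By minimality, all $c_i<1$.

Suppose $\gamma>0$. Choose a mixed triple with $c_I>1$, and let $d'$ be the number of nonzero terms in $\eta_I$. Then $\theta(I)$ is the degree of the divisor on $\M_{0,4}$ given by $\PP^{d'}$, the same $\gamma$, the three weights $c_i$ for $i\in I$, and a fourth weight $2+(d'-1)(1-\gamma)-c_I\in(0,1)$. This linearization is interior, so $\theta(I)>0$ by Theorem \ref{thm:stability}, a contradiction.

Suppose $\gamma=0$. Then \eqref{eq:Fdeg} shows that $\theta(I)>0$ if and only if $1<c_I<2$. So $2<c<4$, and each mixed triple has $c_I\le1$ or $c_I\ge2$. Exchanging one element changes $c_I$ by less than $1$, and such exchanges connect all the mixed triples. So the same alternative holds for all of them. Two complementary mixed triples then give $c\le2$ or $c\ge4$, again a contradiction.
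\end{proof}

\subsection{Conics with tangent lines}
Let $X=\SL_3/B$, $n=5$ and $\gamma=0$. Take $\lambda_1=\epsilon\omega_1$ with $\epsilon$ small, and $\lambda_2=\cdots=\lambda_5=\omega_2$. We are thus recording one point and four tangent lines of a conic. On the cone of $D_{24}\cap D_{35}$ the labels are $2\omega_2-x\alpha_2$ and $2\omega_2-y\alpha_2$, where $\alpha_2$ is the second simple root. By Pieri's rule, $(x,y)$ ranges over the triangle
\[\bigl(\tfrac23,\tfrac23\bigr)+\tfrac\epsilon3\conv\{(1,1),(1,-2),(-2,1)\}.\]
Proposition \ref{prop:label} gives
\[h_L=\tfrac{2+\epsilon}3(\ell_{24}+\ell_{35})-\epsilon\max(\ell_{24},\ell_{35}).\]
So $\phi_L$ is undefined at the point $D_{24}\cap D_{35}\in\M_{0,5}$, and a single blow-up resolves it there.

\end{document}
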